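\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ga}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\cmax}{\mathrm{C}^*_{\max}}
\newcommand{\csat}{\mathrm{C}^*_{\mathrm{sat}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bfm}{\mathbf{m}}
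\newcommand{\bt}{\mathbf{t}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sca}[1]{\langle#1\rangle}
\newcommand{\nor}[1]{\Vert #1\Vert}

\begin{document}

\title[Contractive semicrossed products by several endomorphisms]
{Contractive semicrossed products by several endomorphisms and their $\ca$-envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n\geq 3$ commuting unital $*$-endomorphisms $\ga_1,\dots,\ga_n$ of a $\ca$-algebra, which need not be injective or surjective. We determine the $\ca$-envelope of the semicrossed product that is universal for all contractive covariant pairs. It is the enveloping $\ca$-algebra of those pairs in which every monomial is isometric on an explicit subspace, computed from the ideals $\ker\ga_i\ga_j$ along non-backtracking walks.

For commutative systems this gives generators for the \v{S}ilov ideal, and relations of arbitrarily large degree may be needed. We also decide exactly when the \v{S}ilov ideal vanishes, and we show that the $\ca$-envelope is never simple and never exact.
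\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Our aim is to find the $\ca$-envelope of the operator algebra that encodes \emph{all} contractive covariant pairs of a dynamical system with several commuting endomorphisms. Let $\C$ be a non-zero unital $\ca$-algebra and let $\ga_1,\dots,\ga_n$ be commuting unital $*$-endomorphisms of $\C$. We consider a unital representation $(H,\pi)$ of $\C$ together with commuting contractions $T_1,\dots,T_n$ on $H$ such that
\[
\pi(c)T_i=T_i\pi(\ga_i(c)),\qquad c\in\C,\ i=1,\dots,n.
\]
The universal operator algebra of these pairs is the contractive semicrossed product $\fA(\C,\ga,\mathrm{contr})_l$.

For $n=1$, Kakariadis \cite{Kak} proved that the $\ca$-envelope is a full corner of a crossed product. His theorem allows an arbitrary endomorphism, whose kernel enters through a tail added to $\C$. Its extensions to several variables restrict the class of pairs. Davidson, Fuller and Kakariadis \cite{DFK} treat doubly commuting pairs over $\bbZ_+^n$, and Humeniuk \cite{Hum} treats Nica-covariant pairs over lattice ordered abelian semigroups. The theorems of Dor-On and Katsoulis \cite{DK} and of Sehnem \cite{Seh} concern the Fock representation of a product system. Without such restrictions, the $\ca$-envelope was computed in \cite{DFK} for two automorphisms, by means of a covariant form of And\^{o}'s theorem \cite{And,LM,Sol}. For $n\geq3$ Parrott's example \cite{Par} rules out isometric dilations, and for this reason the contractive semicrossed product is set aside in both \cite{DFK} and \cite{Hum}. Particular extremal triples of contractions are studied in \cite{Dri,Tim}.

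We settle the problem for every $n\geq 3$, with no hypothesis on the unital endomorphisms. For a non-empty set $F\subseteq\{1,\dots,n\}$ define the ideal
\begin{equation}\label{eq:J}
\J_F=\bigcap_{(\gm_m)}\ \sum_{m\geq0}\ker(\ga_{\gm_m}\ga_{\gm_{m+1}}).
\end{equation}
Here $(\gm_m)_{m\geq 0}$ runs over the sequences in $\{1,\dots,n\}$ in which any three consecutive terms are distinct, $\gm_0\in F$ and $\gm_1\notin F$. An empty intersection is $\C$. Call a pair \emph{saturated} if, for every non-zero $s\in\bbZ_+^n$, the monomial $T_s=T_1^{s_1}\cdots T_n^{s_n}$ is isometric on
\begin{equation}\label{eq:W}
\bigcap_{0\neq t\leq s}\overline{\pi(\ga_t(\J_{\supp t}))H}.
\end{equation}
Our main result, Theorem \ref{main}, states that \emph{the $\ca$-envelope of $\fA(\C,\ga,\mathrm{contr})_l$ is the enveloping $\ca$-algebra of the saturated pairs}. When $n=3$ a single ideal governs the answer, since $\J_F=\ker\ga_1\ga_2+\ker\ga_2\ga_3+\ker\ga_3\ga_1$ for every proper subset $F$.

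Thus, as in \cite{Kak}, the relations in the $\ca$-envelope come from the kernels. The mechanism is different. The kernels attach a graph on $\{1,\dots,n\}$ to each point of the spectrum of $\C$. Where the graph is a tree, a local And\^{o} theorem forces isometry. Where it has a cycle, isometry is forced only for certain monomials whose support contains every cycle of the component.

The contrast between trees and cycles appears in Op\v{e}la's theorem \cite{Ope} on contractions that commute according to a fixed graph. Here all the contractions commute, and the graph is produced by the dynamics. Section \ref{saturated} uses the idea of extremal coextensions from \cite{Agl,DM}, tested by Koszul-type equations as in \cite{RS}. The tails of Section \ref{tails} are infinite variants of Parrott's example. Limits of maximal representations are also used by Humeniuk, Ramsey and Scherer \cite{HRS}, in their work on non-selfadjoint algebras with a single $\ca$-cover.

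We do not determine the $\ca$-envelope for $n=2$. In that case the contractive and the isometric semicrossed products coincide \cite{Sol,DFK}, and Proposition \ref{quotient} below fails.

\subsection*{Structure of the paper}

Section \ref{definitions} introduces the algebras and the graphs. In Section \ref{saturated} we prove that the saturated pairs give a $\ca$-cover. Section \ref{tails} contains a perturbation lemma and the auxiliary pairs to which it is applied. In Section \ref{contractive} we use them to show that every saturated pair factors through the $\ca$-envelope. Consequences and an example are collected in Section \ref{overview}. Section \ref{minimality} deals with simplicity and exactness.

\subsection*{Notation}

The generators of $\bbZ_+^n$ are written $\bi,\bj,\dots$. For $s\in\bbZ_+^n$ we put $|s|=\sum s_i$, $\supp s=\{i:s_i>0\}$ and $\ga_s=\ga_1^{s_1}\cdots\ga_n^{s_n}$. The normal extension of $\ga_s$ to $\C^{**}$ is denoted by the same symbol.

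A \emph{module} is a Hilbert space with a unital $*$-representation of $\C$. We extend the representation normally to $\C^{**}$ and omit it from the notation. Submodules are closed, and hence reducing. Module maps are bounded; they intertwine the actions of $\C^{**}$, and their adjoints are module maps. For a module $E$, we write $E^s$ for the same space with $c$ acting as $\ga_s(c)$, and we abbreviate $E^i=E^{\bi}$ and $E^{ij}=E^{\bi+\bj}$.

Let $z_s\in\C^{**}$ be the central projection such that $1-z_s$ is the support of the ideal $\ker\ga_s$. We abbreviate $z_i$ and $z_{ij}$ in the same way. For $x\in\C^{**}$ we have $\ga_s(x)=0$ if and only if $z_sx=0$. Hence $\ga_s(z_s)=1$ and
\begin{equation}\label{eq:z}
z_s\leq\ga_t(z_u)\qquad\text{whenever } u\leq s+t.
\end{equation}
If $z_sG=G$, then the module $G$ is a representation of the subalgebra $\ga_s(\C)$. By extending states to $\C$ we see that \emph{$G$ is then a submodule of $E^s$ for some module $E$}.

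For $\ca$-covers, the \v{S}ilov ideal and the $\ca$-envelope we refer to \cite{Arv,Ham}.

\section{Definitions}\label{definitions}

A \emph{left pair} $T$ consists of a module $H$ and commuting contractions $T_1,\dots,T_n$ on $H$ such that each $T_i\colon H^i\to H$ is a module map. In a \emph{right pair} we ask instead that $T_i\colon H\to H^i$ be a module map. Taking adjoints exchanges the two kinds. For a pair called $T$ we write
\[
D_i=1-T_i^*T_i,\qquad D_{ij}=1-(T_iT_j)^*T_iT_j=T_j^*D_iT_j+D_j .
\]
The operator $D_i$ commutes with $\ga_i(\C)$ for left pairs, and with $\C$ for right pairs.

An \emph{extension} of $T$ is a pair of the same kind that restricts to $T$ on an invariant submodule. A \emph{coextension} is a pair of the same kind on a direct sum of modules $H\oplus L$, of the form
$\left[\begin{smallmatrix}T_i&0\\ X_i&S_i\end{smallmatrix}\right]$.
The letters $X_i,S_i,L$ always have this meaning when a coextension is under discussion. They satisfy
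\begin{equation}\label{eq:coext}
X_i^*X_i\leq D_i,\qquad X_iT_j+S_iX_j=X_jT_i+S_jX_i .
\end{equation}
A coextension of an extension of $T$ restricts, on $H\oplus L$, to a coextension of $T$.

\begin{definition}
Let $\cmax(\C,\ga)$ be the universal $\ca$-algebra of the left pairs, with generators $\C$ and $\bt_1,\dots,\bt_n$. The \emph{contractive semicrossed product} $\fA=\fA(\C,\ga,\mathrm{contr})_l$ is the closed linear span of the monomials $\bt_sc$.
\end{definition}

The unital completely contractive representations of $\fA$ correspond to the left pairs, so $\cmax(\C,\ga)$ is the maximal $\ca$-cover of $\fA$. The algebra defined by the right pairs is the adjoint $\fA^*$, and it has the same $\ca$-envelope. We say that a left pair is an \emph{envelope pair} if it defines a $*$-representation of $\cenv(\fA)$.

\begin{lemma}\label{limits}
\begin{enumerate}
\item Every left pair on $H$ is the middle entry of a lower triangular envelope pair on a direct sum of modules $L_-\oplus H\oplus L_+$.
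\item An ultraproduct of envelope pairs is an envelope pair.
\item Let $T$ be a left pair on $H$, and let $J_k$ be contractive module maps from $H$ into the spaces of envelope pairs $V^{(k)}$. Suppose that, for all $\xi\in H$ and all $i$,
\[
\nor{J_k\xi}\to\nor{\xi},\quad \nor{(V_i^{(k)}J_k-J_kT_i)\xi}\to0,\quad \nor{(V_i^{(k)*}J_k-J_kT_i^*)\xi}\to0 .
\]
Then $T$ is an envelope pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is Arveson's dilation theorem \cite{Arv} for $\fA\subseteq\cenv(\fA)$, combined with Sarason's description of semi-invariant subspaces \cite{Sar}. A left pair $T$ is an envelope pair exactly when $\nor{f(T)}\leq\nor{f}_{\cenv(\fA)}$ for every $*$-polynomial $f$ in the generators. This gives (2). It also gives (3), because there $\nor{f(T)\xi}=\lim_k\nor{f(V^{(k)})J_k\xi}$.
\end{proof}

By a \emph{graph} we mean a simple graph on the vertices $1,\dots,n$, identified with its set of edges. The central projections
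\[
z_\Gamma=\prod_{ij\in\Gamma}z_{ij}\prod_{ij\notin\Gamma}(1-z_{ij})\qquad(i\neq j\text{ in both products})
\]
are mutually orthogonal and have sum $1$. A walk $\gm_0,\gm_1,\dots$ in $\Gamma$ is \emph{non-backtracking} if $\gm_{m+2}\neq\gm_m$ for all $m$. We say that $(i,j)$ is \emph{live} in $\Gamma$ if some infinite non-backtracking walk begins with $i,j$. We say that $\Gamma$ \emph{confines} a set $F$ if no live $(i,j)$ has $i\in F$ and $j\notin F$. Put
\[
g_F=\sum\{z_\Gamma:\Gamma\text{ confines }F\},\qquad
w_s=\bigwedge_{0\neq t\leq s}\ga_t(g_{\supp t}),\qquad w_0=1 .
\]
The support of $\sum_m\ker(\ga_{\gm_m}\ga_{\gm_{m+1}})$ is the sum of the $z_\Gamma$ for which $\Gamma$ does not contain the walk $(\gm_m)$. Only finitely many different ideals occur in \eqref{eq:J}, so $g_F$ is the support of $\J_F$, and \eqref{eq:W} is the space $w_sH$. The projections $w_s$ decrease with $s$, and $w_s$ commutes with $\ga_s(\C^{**})$. Moreover,
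\begin{equation}\label{eq:wrec}
w_s=\ga_s(g_{\supp s})\wedge\bigwedge_{i\in\supp s}w_{s-\bi}\qquad(s\neq0).
\end{equation}

\begin{definition}
A left pair $T$ on $H$ is \emph{saturated} if $T_s$ is isometric on $w_sH$ for all $s\in\bbZ_+^n$. We write $\csat(\C,\ga)$ for the quotient of $\cmax(\C,\ga)$ by the common kernel of the representations given by saturated pairs.
\end{definition}

\begin{lemma}\label{graphs}
Let $\Gamma$ and $\Gamma'$ be graphs.
\begin{enumerate}
\item If $\ga_s(z_\Gamma)\neq0$, then $\supp s$ is a clique of $\Gamma$.
\item If $z_{\Gamma'}\ga_t(z_\Gamma)\neq0$, then $\Gamma'\subseteq\Gamma$. If in addition $ik\in\Gamma'$ and $j\in\supp t\setminus\{k\}$, then $jk\in\Gamma$.
\item If the component of $i$ in $\Gamma$ is a tree and $s_i>0$, then $\ga_s(z_\Gamma)\leq w_s$.
\item If $ij\in\Gamma$ and $(i,j)$ is not live in $\Gamma$, then $\ga_i\ga_j(z_\Gamma)\leq w_{\bi}$.
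\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $\ga_s(z_{ij})=1$ for distinct $i,j\in\supp s$. Item (2) follows from the cases $z_{ik}\leq\ga_t(z_{ik})$ and $z_{ik}\leq\ga_t(z_{jk})$ of \eqref{eq:z}.

For (3) we may assume, by (1), that $\supp s$ lies in the tree. If $0\neq t\leq s$, then every subgraph of $\Gamma$ confines $\supp t$. So (2) gives $\ga_{s-t}(z_\Gamma)\leq g_{\supp t}$, and we apply $\ga_t$.

For (4), suppose that $z_{\Gamma'}\ga_j(z_\Gamma)\neq0$ and that some $(i,k)$ is live in $\Gamma'$. By (2) it is live in $\Gamma$, so $k\neq j$. By (2) again, $i,j,k$ form a triangle in $\Gamma$. Then $(i,j)$ is live, a contradiction. Hence $\ga_j(z_\Gamma)\leq g_{\{i\}}$, and we apply $\ga_i$.
\end{proof}

\section{Semicrossed products over saturated covariant pairs}\label{saturated}

In this section $n\geq1$ is arbitrary. A left pair is \emph{graded} if its module is a direct sum $\bigoplus_{k\geq0}H_k$ of submodules with $T_iH_k\subseteq H_{k+1}$. We put $H_{-1}=0$. A \emph{cocycle of degree $k$} is a tuple $(x_1,\dots,x_n)$ such that
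\[
x_i\in D_i^{1/2}H_k\quad\text{and}\quad T_j^*x_i=T_i^*x_j\quad\text{for all }i,j .
\]

\begin{lemma}\label{nococycle}
Every graded pair has a graded coextension without non-zero cocycles.
\end{lemma}

\begin{proof}
Fix $k$ and let $L=\bigoplus_iH_k^i$, with inclusions $\iota_i$. Consider the positive module maps $\Theta$ on $L$ such that
\[
\iota_i^*\Theta\iota_i\leq D_i|_{H_k},\qquad \Theta(\iota_iT_j-\iota_jT_i)|_{H_{k-1}}=0\qquad\text{for all }i,j.
\]
They form a bounded set that is closed under increasing limits. Choose a maximal element $\Theta$. Replace $H_{k+1}$ by $H_{k+1}\oplus L$, add the component $\Theta^{1/2}\iota_i$ to $T_i|_{H_k}$, and let each $T_i$ vanish on $L$. This is a graded coextension, and its defects on $H_k$ are $D_i'=D_i-\iota_i^*\Theta\iota_i$.

Put $d=\bigoplus_i (D_i')^{1/2}$. The vectors $\zeta\in L$ for which $d\zeta$ is a cocycle of the new pair form a submodule. If $P$ is its projection, then $\Theta+dPd$ satisfies the two conditions above. So $dP=0$ by maximality, and the new pair has no non-zero cocycle of degree $k$.

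Carry this out for $k=0,1,2,\dots$ in turn. The steps after the $k$-th do not change the operators on $H_{k-1}$ and $H_k$, so the resulting pair is as required.
\end{proof}

\begin{proposition}\label{forced}
A graded pair without non-zero cocycles is saturated.
\end{proposition}

\begin{proof}
We prove by induction on $k$ that $T_s$ is isometric on $w_sH_m$ whenever $m+|s|\leq k$. This is trivial for $k=0$. Assume it for $k$, and let $s\neq0$, $m+|s|=k+1$, $F=\supp s$ and $f\in w_sH_m$. The vectors on which a contraction is isometric form a closed subspace, and $\ga_s(z_\Gamma)$ commutes with $w_s$. So we may assume that $0\neq f=\ga_s(z_\Gamma)f$ for one graph $\Gamma$. Then $F$ is a clique of $\Gamma$, and $\Gamma$ confines $F$ by \eqref{eq:wrec}.

We construct a cocycle with $x_i\in\ga_i(z_\Gamma)H_k$ for every $i$. For $i\in F$ put
\[
x_i=D_iT_{s-\bi}f .
\]
By induction $T_{s-\bi}$ is isometric on $f$. Hence, for $j\in F\setminus\{i\}$, the operator $T_j$ is isometric on $T_{s-\bi-\bj}f$, and
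\[
T_j^*x_i=T_{s-\bi-\bj}f-T_j^*T_i^*T_sf .
\]
This expression is symmetric in $i$ and $j$.

Every cycle in the component of $F$ has all its vertices in $F$. Otherwise we could take a shortest path from $F$ to the cycle and then go round the cycle forever, and this walk would contain a live step leaving $F$. It follows that the component consists of the clique $F$ with disjoint trees attached at its vertices. If $j$ is a child of $i$ in one of these trees, then $(i,j)$ is not live, since otherwise the first step of the path from $F$ to $j$ would be live.

Suppose that $x_i=D_i^{1/2}\zeta_i$ has been defined and that $j$ is a child of $i$. Let $h\in\ga_i\ga_j(z_\Gamma)H_{k-1}$. By Lemma \ref{graphs}(4) and the inductive hypothesis, $\nor{T_ih}=\nor{h}$. Thus
\[
\nor{D_i^{1/2}T_jh}^2=\nor{T_jh}^2-\nor{T_iT_jh}^2\leq\nor{T_ih}^2-\nor{T_jT_ih}^2=\nor{D_j^{1/2}T_ih}^2 .
\]
The functional $D_j^{1/2}T_ih\mapsto\sca{D_i^{1/2}T_jh,\zeta_i}$ is therefore well defined and bounded, and it is represented by a vector $\zeta_j\in\ga_j(z_\Gamma)H_k$. Put $x_j=D_j^{1/2}\zeta_j$. Both $T_i^*x_j$ and $T_j^*x_i$ belong to $\ga_i\ga_j(z_\Gamma)H_{k-1}$, so they are equal.

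In this way $x_i$ is defined on the whole component. Put $x_i=0$ elsewhere. The cocycle equation holds on all edges of $\Gamma$. For distinct $i,j$ with $ij\notin\Gamma$ both of its sides vanish, because $\ga_i\ga_j(z_\Gamma)=0$. So $(x_i)$ is a cocycle, and hence it is zero. For $i\in F$ we conclude that $\nor{T_sf}=\nor{T_{s-\bi}f}=\nor{f}$.
\end{proof}

Let $v$ be the unilateral shift. For a left pair $T$ on $H$, the operators $T_i\otimes v$ form a graded pair $T\otimes v$ on $H\otimes\ell^2(\bbZ_+)$, which is saturated if $T$ is. The character $v\mapsto1$ of the Toeplitz algebra gives
\begin{equation}\label{eq:shift}
\nor{f(T)}\leq\nor{f(T\otimes v)}
\end{equation}
for every matrix $f$ of $*$-polynomials in the generators.

\begin{theorem}\label{cover}
The algebra $\csat(\C,\ga)$ is a $\ca$-cover of $\fA$.
\end{theorem}

\begin{proof}
Let $T$ be a left pair. By Lemma \ref{nococycle} and Proposition \ref{forced}, the pair $T\otimes v$ has a saturated coextension $V$. By \eqref{eq:shift} we get $\nor{f(T)}\leq\nor{f(V)}$ for every matrix $f$ over $\fA$.
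\end{proof}

For $n\leq2$ nothing is live, so saturated means isometric. In that case Theorem \ref{cover} is the known equality of the contractive and the isometric semicrossed products.

\section{Adding squares and tails}\label{tails}

From now on $n\geq3$. To show that no other relation is forced, we shall extend a pair so that its coextensions are severely constrained. We begin with two kinds of tails. When a pair is defined on a direct sum, its operators are zero wherever they are not specified.

\begin{lemma}\label{righttail}
Let $E$ be a module and let $i\neq j$. There are a right pair $Y$ and an isometric module map $y$ from $E^j$ into its space such that $Y_ly=0$ for all $l$, $Y_i^*y=0$, and every coextension of $Y$ satisfies $X_jy=0$.
\end{lemma}

\begin{proof}
Choose $k\neq i,j$ and let $\gm_0,\gm_1,\dots$ be the periodic sequence $i,j,k,i,j,k,\dots$. Consider $\bigoplus_{m\geq1}(E^{\gm_m\gm_{m+1}}\oplus E^{\gm_m})$, with inclusions $x_m$ and $y_m$, and put
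\[
Y_{\gm_{m+1}}x_m=y_m,\qquad Y_{\gm_m}x_m=y_{m+1}.
\]
Since $\gm_{m-1}\neq\gm_{m+1}$, these are partial isometries. All products $Y_lY_{l'}$ vanish, so $Y$ is a right pair. The map $y=y_1$ has the first two properties.

In a coextension, \eqref{eq:coext} gives $X_{\gm_m}x_m=X_{\gm_{m+1}}x_m=0$, and then $X_{\gm_m}y_m=X_{\gm_{m+1}}y_{m+1}$. As $y_m\to0$ weakly, this constant sequence is zero.
\end{proof}

On the left we must work with the edges that the kernels leave available, and the tail needs one more layer.

\begin{lemma}\label{lefttail}
Let $(i,j)$ be live in $\Gamma$ and let $G$ be a module with $z_\Gamma G=G$. There are a left pair $Y$ and isometries $u,y$ from $G$ into its space, with $u$ a module map, such that
\[
Y_lu=0\ \text{ for all }l,\qquad Y_i^*u=0,\qquad Y_j^*u=\tfrac1{\sqrt3}\,y,\qquad (1-Y_j^*Y_j)y=\tfrac13\,y,
\]
and every coextension of $Y$ satisfies $X_jy=0$.
\end{lemma}

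\begin{proof}
Let $\gm_0=i,\gm_1=j,\gm_2,\dots$ be a non-backtracking walk in $\Gamma$. For $m\geq1$ choose a module $E_m$ with $G\subseteq E_m^{\gm_m\gm_{m+1}}$, and let $\Pi_m\colon E_m\to G$ be the projection. Consider
\[
\bigoplus_{m\geq1}\big(E_m\oplus E_m^{\gm_{m+1}}\oplus E_m^{\gm_m}\oplus G\big),
\]
with inclusions $x_m,y_m,y_m',u_m$, and put
\[
Y_{\gm_{m+1}}x_m=y_m,\quad Y_{\gm_m}x_m=y_m',\quad
Y_{\gm_m}y_m=Y_{\gm_{m+1}}y_m'=\tfrac1{\sqrt3}(u_m+u_{m+1})\Pi_m .
\]
These operators commute and are left covariant. For $\xi,\zeta\in G$ we have
\[
Y_{\gm_m}(y_{m-1}'\xi+y_m\zeta)=\tfrac1{\sqrt3}\big(u_{m-1}\xi+u_m(\xi+\zeta)+u_{m+1}\zeta\big),
\]
where $\xi=0$ if $m=1$. The squared norm of this vector is $\nor{\xi}^2+\nor{\zeta}^2-\frac13\nor{\xi-\zeta}^2$. Two occurrences of a vertex in the walk are at least three steps apart, so the corresponding ranges are orthogonal. Hence each $Y_l$ is a contraction. The four identities follow for $u=u_1$ and $y=y_1|_G$.

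In a coextension we get $X_{\gm_m}y_m=X_{\gm_{m+1}}y_m'$, as in the previous proof. For $\xi\in G$, the operator $Y_{\gm_{m+1}}$ is isometric on $y_m'\xi+y_{m+1}\xi$, so $X_{\gm_{m+1}}$ annihilates this vector. Thus $X_jy\xi=\pm X_{\gm_m}y_m\xi$ for all $m$, and the right side tends to zero weakly.
\end{proof}

Next we define the squares. Suppose that a module $E_{ij}$ is given for every ordered pair $(i,j)$ with $i\neq j$. Let $K$ be the direct sum of four copies of each Hilbert space $E_{ij}$, with inclusions $a_{ij},b_{ij},b_{ij}',d_{ij}$, and put
\[
R_ja_{ij}=b_{ij},\qquad R_ia_{ij}=b_{ij}',\qquad R_ib_{ij}=R_jb_{ij}'=d_{ij}.
\]
The $R_l$ are commuting partial isometries. Writing $E=E_{ij}$, we obtain a left pair if the four copies are the modules $E,E^j,E^i,E^{ij}$, in this order. We obtain a right pair if they are $E^{ij},E^i,E^j,E$. The projection $P_l=R_l^*R_l$ has range spanned by the copies $a_{lm},a_{ml},b_{lm},b'_{ml}$ with $m\neq l$. For an operator $B$ on $K$ put
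\[
\partial_lB=P_l(B-R_l^*BR_l)P_l .
\]

\begin{lemma}\label{balance}
For each $l$, let $\Lambda_l$ be a positive operator supported on the span of the copies $a_{ml}$ and $b_{lm}$, $m\neq l$. Put $\lambda_{ij}=a_{ij}^*\Lambda_ja_{ij}$, $\mu_{ij}=b_{ij}^*\Lambda_ib_{ij}$, $\Sigma_{ij}=\lambda_{ij}+\mu_{ij}$, and
\[
B^-=\sum_m\Lambda_m+\sum_{i\neq j}a_{ij}\mu_{ij}a_{ij}^*,\qquad
B^+=-\sum_mR_m\Lambda_mR_m^*-\sum_{i\neq j}d_{ij}\lambda_{ij}d_{ij}^* .
\]
Then
\[
\partial_lB^-=\Lambda_l+\sum_{m\neq l}a_{lm}\Sigma_{lm}a_{lm}^*,\qquad
\partial_lB^+=\Lambda_l+\sum_{m\neq l}b_{ml}'\Sigma_{ml}b_{ml}'^{*} .
\]
\end{lemma}

\begin{proof}
Comparing supports, we find $\partial_l\Lambda_l=\Lambda_l=-\partial_l(R_l\Lambda_lR_l^*)$ and, for $m\neq l$,
\begin{align*}
\partial_l\Lambda_m&=a_{lm}\lambda_{lm}a_{lm}^*-a_{ml}\mu_{ml}a_{ml}^*,\\
\partial_l(R_m\Lambda_mR_m^*)&=b_{lm}\lambda_{lm}b_{lm}^*-b_{ml}'\mu_{ml}b_{ml}'^{*}.
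\end{align*}
The remaining terms are
\begin{align*}
\partial_l\Big(\sum a_{ij}\mu_{ij}a_{ij}^*\Big)&=\sum_{m\neq l}\big(a_{lm}\mu_{lm}a_{lm}^*+a_{ml}\mu_{ml}a_{ml}^*\big),\\
\partial_l\Big(\sum d_{ij}\lambda_{ij}d_{ij}^*\Big)&=-\sum_{m\neq l}\big(b_{lm}\lambda_{lm}b_{lm}^*+b_{ml}'\lambda_{ml}b_{ml}'^{*}\big).
\end{align*}
Adding up gives both formulas.
\end{proof}

The following lemma attaches the squares to a given pair at a small angle.

\begin{lemma}\label{perturb}
Let $T$ on $H$ and $R$ on $K$ be pairs of the same kind, with $R$ as above. Let $Z\colon K\to H$ and $B=B^*\colon K\to K$ be module maps. Let $N_l,C_l\colon K\to H$ be bounded operators, where $C_l$ satisfies the same covariance relation as $T_l$. Assume that, for all $l$ and $m$,
\begin{enumerate}
\item[(a)] $Z-T_l^*ZR_l=D_lN_l$;
\item[(b)] $T_mC_l=0$, $C_lR_m=0$, $T_l^*C_l=0$ and $Z^*C_l=0$;
\item[(c)] $\Theta_l:=\partial_lB-P_l(N_l^*D_lN_l+C_l^*C_l)P_l\geq0$.
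\end{enumerate}
Then for every $\delta>0$ there is an extension $M$ of $T$, with $\nor{M_l^*|_H-T_l^*}\leq\delta$ for all $l$, such that every coextension of $M$ satisfies
\begin{multline}\label{eq:constraint}
\big\Vert X_i(N_ib_{ij}+C_ja_{ij})\xi+S_iX_jN_ja_{ij}\xi\\
-X_j(N_jb_{ij}'+C_ia_{ij})\xi-S_jX_iN_ia_{ij}\xi\big\Vert\leq4\delta\nor{\xi}
\end{multline}
whenever $\xi\in E_{ij}$ and the vectors $a_{ij}\xi,b_{ij}\xi,b_{ij}'\xi$ lie in $\ker\Theta_i\cap\ker\Theta_j$.
\end{lemma}

\begin{proof}
Let $\nu$ act as $0,1,1,2$ on the copies $a_{ij},b_{ij},b'_{ij},d_{ij}$, and put $B'=B-\delta^2\nu$. Then $\partial_lB'=\partial_lB+\delta^2P_l$. On $H\oplus K$ define
\[
Q=\begin{bmatrix}1&\eps Z\\ \eps Z^*&1+\eps^2B'\end{bmatrix},\qquad
M_l=\begin{bmatrix}T_l&\eps C_l\\0&R_l\end{bmatrix}.
\]
For small $\eps>0$, the operator $Q$ is a positive invertible module map. With the inner product $\sca{Q\,\cdot,\cdot}$, the space $H\oplus K$ is therefore a module, and it contains $H$ isometrically. The $M_l$ are covariant, and they commute by (b). Expanding and using (a) and (b), we get
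\[
\nor{(h,k)}_Q^2-\nor{M_l(h,k)}_Q^2=\nor{D_l^{1/2}(h+\eps N_lk)}^2+\sca{(1-P_l+\eps^2B_l)k,k},
\]
where $B_l=B'-R_l^*B'R_l-N_l^*D_lN_l-C_l^*C_l$. Since $P_lB_lP_l=\Theta_l+\delta^2P_l\geq\delta^2P_l$, the operator $1-P_l+\eps^2B_l$ is positive for small $\eps$. So $M$ is a pair extending $T$. Its adjoints $Q^{-1}M_l^*Q$ converge in norm to $T_l^*\oplus R_l^*$ as $\eps\to0$, and this gives the first estimate.

Let $k\in P_lK\cap\ker\Theta_l$. At the vector $(-\eps N_lk,k)$ the difference of squared norms above equals $\eps^2\delta^2\nor{k}^2$. Hence any coextension of $M$ satisfies
\[
\nor{X_l(0,k)-\eps X_lN_lk}\leq\eps\delta\nor{k}.
\]
Apply the identity $X_iM_j+S_iX_j=X_jM_i+S_jX_i$ to $(0,a_{ij}\xi)$. Use the last estimate in each of the four terms and divide by $\eps$. The result is \eqref{eq:constraint}.
\end{proof}

\section{Semicrossed products over contractive covariant pairs}\label{contractive}

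We apply Lemma \ref{perturb} twice. The first application is to right pairs.

\begin{proposition}\label{quotient}
Every left pair has a coextension that is an envelope pair.
\end{proposition}

\begin{proof}
Let $T^0$ be a left pair on $H$, let $0<r<1$, and consider the right pair $T_l=r(T_l^0)^*$. Choose modules $E_{ij}$ with $z_iH\subseteq E_{ij}^i$, and let $\Pi_{ij}\colon E_{ij}\to H$ be the projection onto $z_iH$. Form the right pair $R$ and put
\[
Z=\sum_{i\neq j}\Pi_{ij}b_{ij}^*,\qquad N_l=D_l^{-1}(Z-T_l^*ZR_l),\qquad\Lambda_l=P_lN_l^*D_lN_lP_l .
\]
These are module maps, and
\[
N_ib_{ij}=D_i^{-1}\Pi_{ij},\qquad N_ja_{ij}=-D_j^{-1}T_j^*\Pi_{ij},\qquad N_ia_{ij}=N_jb'_{ij}=0 .
\]
So Lemma \ref{balance} applies. The operators $\lambda_{ij}$ and $\mu_{ij}$ commute with $\ga_i\ga_j(\C)$ on $E_{ij}$, and hence $B^-$ is a module map.

For each $(i,j)$ take the tail of Lemma \ref{righttail} for $E_{ij}$, with isometry $y_{ij}$. Let $Y$ be the direct sum of these tails, and put
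\[
C_l=\sum_{m\neq l}y_{lm}\Sigma_{lm}^{1/2}a_{lm}^* .
\]
The hypotheses of Lemma \ref{perturb} hold for the pair $T\oplus Y$ and $B=B^-$, with all $\Theta_l=0$. Let $M$ be the extension obtained for $\delta=(1-r)^2$, and consider any coextension of $M$. We have $C_ja_{ij}=0$, and $X_jC_ia_{ij}=0$ by Lemma \ref{righttail}. So \eqref{eq:constraint} says that, as operators on $H$,
\[
\nor{(X_iD_i^{-1}-S_iX_jD_j^{-1}T_j^*)z_i}\leq4\delta .
\]
Now $z_i$ commutes with $D_i$, and $X_iz_i=\ga_i(z_i)X_i=X_i$. Hence
\[
\nor{X_iD_i^{-1}}\leq r\nor{X_jD_j^{-1}}+4\delta\qquad(i\neq j).
\]
Taking the maximum over $i$, we obtain $\nor{X_i|_H}\leq\nor{X_iD_i^{-1}}\leq4(1-r)$ for all $i$.

Dilate the left pair $M^*$ to an envelope pair $V$ as in Lemma \ref{limits}(1). The restriction of $V^*$ to the first two summands is a coextension of $M$. Therefore $\nor{V_i^*|_H-r(T_i^0)^*}\leq4(1-r)$. An ultraproduct of these pairs along a sequence $r\to1$ is an envelope pair whose adjoint extends $(T^0)^*$.
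\end{proof}

The second application is to left pairs, and here the graphs appear.

\begin{proposition}\label{constrained}
Let $T$ be a left pair on $H$ with $\nor{T_l}<1$ for all $l$. Suppose that $T_jH+T_i^*\ker T_j^*$ is dense in $H$ whenever $i\neq j$. Then $T$ has a coextension that is an envelope pair and satisfies
\begin{equation}\label{eq:star}
D_i^{-1}X_i^*\ell=T_jD_j^{-1}X_j^*S_i^*\ell
\end{equation}
whenever $(i,j)$ is live in $\Gamma$ and $\ell\in z_\Gamma L$.
\end{proposition}

\begin{proof}
The space $\ker T_j^*$ is a submodule. Choose a module $G_{ij}$ with $z_{ij}\ker T_j^*\subseteq G_{ij}^{ij}$, put $E_{ij}=H\oplus G_{ij}$, and form the left pair $R$. Define $\Phi_{ij}(\xi,\zeta)=T_j\xi$, and let $\Psi_{ij}(\xi,\zeta)$ be the projection of $\zeta$ onto $z_{ij}\ker T_j^*$. These are module maps into $H$ from $E_{ij}^j$ and from $E_{ij}^{ij}$, respectively. Put $\Xi_{ij}=\Phi_{ij}-T_i^*\Psi_{ij}$ and
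\[
Z^0=\sum_{i\neq j}(\Phi_{ij}b_{ij}^*+\Psi_{ij}d_{ij}^*),\qquad N_l^0=D_l^{-1}(Z^0-T_l^*Z^0R_l).
\]
Then $Z^0$ is a module map. Since $T_j^*\Psi_{ij}=0$, we have
\[
N^0_ib_{ij}=D_i^{-1}\Xi_{ij},\qquad N^0_ja_{ij}=-D_j^{-1}T_j^*\Xi_{ij},\qquad N^0_ia_{ij}=N^0_jb'_{ij}=0 .
\]
So Lemma \ref{balance} applies to $\Lambda_l=P_l(N_l^0)^*D_lN_l^0P_l$. This operator commutes with $\ga_l(\C)$. It follows that $\lambda_{ij}$ and $\mu_{ij}$ commute with $\ga_i\ga_j(\C)$ on $E_{ij}$, and that $B^+$ is a module map.

For every triple $(\Gamma,i,j)$ with $(i,j)$ live in $\Gamma$, take the tail of Lemma \ref{lefttail} for the module $z_\Gamma E_{ij}^{ij}$. Denote its isometries by $u_{\Gamma ij}$ and $y_{\Gamma ij}$, and let $Y$ be the direct sum of these tails. Put $\sigma_{\Gamma ij}=\ga_i\ga_j(z_\Gamma)\Sigma_{ij}^{1/2}$ on $E_{ij}$. With sums taken over such triples, define
\[
Z^1=\sum_{\Gamma,i,j}u_{\Gamma ij}\sigma_{\Gamma ij}d_{ij}^*,\qquad
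N_l^1=Z^1-\sqrt3\sum_{\Gamma,i}y_{\Gamma il}\sigma_{\Gamma il}b_{il}'^{*}.
\]
The identities of Lemma \ref{lefttail} give $Z^1-Y_l^*Z^1R_l=(1-Y_l^*Y_l)N_l^1$ and
\[
P_l(N_l^1)^*(1-Y_l^*Y_l)N_l^1P_l=\sum_{\Gamma,i}b'_{il}\sigma_{\Gamma il}^2b_{il}'^{*}.
\]
Thus Lemma \ref{perturb} applies to $T\oplus Y$, with $Z=Z^0+Z^1$, $N_l=N_l^0+N_l^1$, $C_l=0$ and $B=B^+$. Indeed,
\[
\Theta_l=\sum_{i\neq l}b_{il}'\Big(\Sigma_{il}-\sum_\Gamma\sigma_{\Gamma il}^2\Big)b_{il}'^{*}\geq0 .
\]
Given $\delta>0$, let $M$ be the resulting extension. By Proposition \ref{quotient} it has a coextension $V$ that is an envelope pair. Let $(i,j)$ be live in $\Gamma$ and let $\xi\in\ga_i\ga_j(z_\Gamma)E_{ij}$. Then \eqref{eq:constraint} holds for $\xi$, and $X_jN_jb_{ij}'=0$ by Lemma \ref{lefttail}. Hence
\begin{equation}\label{eq:approx}
\nor{(X_iD_i^{-1}-S_iX_jD_j^{-1}T_j^*)\Xi_{ij}\xi}\leq4\delta\nor{\xi}.
\end{equation}

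On $H$ we have $X_l=V_l-T_l$ and $S_iX_j=V_i(V_j-T_j)$, while $\nor{V_l^*|_H-T_l^*}\leq\delta$. So an ultraproduct along a sequence $\delta\to0$ is an envelope pair that coextends $T$ and satisfies \eqref{eq:approx} with $\delta=0$. As $\xi$ varies, the vectors $\Xi_{ij}\xi$ fill the space
\[
\ga_i(z_\Gamma)\big(T_jH+T_i^*z_{ij}\ker T_j^*\big)=\ga_i(z_\Gamma)\big(T_jH+T_i^*\ker T_j^*\big),
\]
which is dense in $\ga_i(z_\Gamma)H$. The operator $X_iD_i^{-1}-S_iX_jD_j^{-1}T_j^*$ is a module map from $H^i$ to $L$, so its product with $z_\Gamma$ on the left is zero. Taking adjoints gives \eqref{eq:star}.
\end{proof}

To exploit \eqref{eq:star} we approximate a saturated pair by pairs that are algebraically free. Let $T^0$ be a saturated graded pair on $H$, and fix $\eta>0$. Let $\F=\bigoplus_{s\in\bbZ_+^n}H^s$, where $H_m$ in the $s$-th summand has degree $m+|s|$. Let $\tau_i$ be the shift from each summand $s$ to the summand $s+\bi$. Put
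\[
\beta_s=w_s+2^{-|s|}(1-w_s),
\]
and let $W_i$ be the same shift with weights $\beta_{s+\bi}\beta_s^{-1}$. These weights are contractions commuting with $\ga_{s+\bi}(\C)$, so $W$ is a left pair. For $p=(p_s)\in\F_k$ define
\[
\kappa p=\Big(\sum_sT_s^0p_s,\ (\eta\beta_sp_s)_s\Big)\in H_k\oplus\F_k .
\]
Only the finitely many $s$ with $|s|\leq k$ occur. So $\kappa$ is an invertible module map from $\F_k$ onto a submodule $\hH_k$, and $(T_i^0\oplus W_i)\kappa=\kappa\tau_i$. Let $U$ be the restriction of $T^0\oplus W$ to $\hH=\bigoplus_k\hH_k$. The coordinates $[\kappa p]_s=p_s$ extend to module maps $\hH\to H^s$, and
\begin{equation}\label{eq:coord}
[U_i\xi]_s=[\xi]_{s-\bi}\ \text{ if }s_i>0,\qquad [U_i\xi]_s=0\ \text{ if }s_i=0 .
\end{equation}

\begin{lemma}\label{free}
\begin{enumerate}
\item For $t\neq0$, the kernel of $1-U_t^*U_t$ consists of the vectors $\xi$ with $[\xi]_s\in w_{s+t}H$ for all $s$. On each $\hH_k$, the operator $1-U_t^*U_t$ is bounded below on the orthogonal complement of its kernel.
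\item For $i\neq j$, the space $U_j\hH+U_i^*\ker U_j^*$ is dense in $\hH$.
\item If $U$ is an envelope pair for every $\eta>0$, then so is $T^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to consider homogeneous vectors $\xi=\kappa p$. Suppose that $p_s\in w_{s+t}H$ for all $s$. By saturation $T_t^0$ is isometric on each $T_s^0p_s$, and hence on their sum. Also $W_t$ is isometric on the second component of $\xi$. So $\xi$ lies in the kernel. For arbitrary $p\in\F_k$,
\[
\nor{\xi}^2-\nor{U_t\xi}^2\geq\eta^2\sum_s\sca{(\beta_s^2-\beta_{s+t}^2)p_s,p_s}\geq\frac{3\eta^2}{4^{k+1}}\sum_s\nor{(1-w_{s+t})p_s}^2 .
\]
This proves both assertions.

(2) Let $\xi\in\hH_k\cap\ker U_j^*$ and put $\xi'=(\kappa^*)^{-1}\tau_i\kappa^*\xi\in\hH_{k+1}$. We have $\kappa^*U_l^*=\tau_l^*\kappa^*$ in each degree, and $\tau_j^*\tau_i=\tau_i\tau_j^*$. Hence $U_i^*\xi'=\xi$ and $U_j^*\xi'=0$. So the closure of $U_i^*\ker U_j^*$ contains $\ker U_j^*$.

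(3) Let $J$ be the restriction to $H$ of the projection of $H\oplus\F$ onto $\hH$. Taking $p$ supported at $s=0$, we see that $\nor{J\xi-\xi}\leq\eta\nor{\xi}$. Hence $\nor{U_iJ-JT_i^0}\leq2\eta$. Since $\hH$ is invariant, $U_i^*J=J(T_i^0)^*$. Now apply Lemma \ref{limits}(3).
\end{proof}

If a component of $\Gamma$ contains a cycle, its \emph{core} is what remains after repeatedly deleting vertices of degree one. The core is connected and contains all cycles of the component. Each of its edges is live in both directions. The rest of the component consists of trees attached to the core, and their edges are live precisely in the direction of the core. In particular, $\Gamma$ confines the vertex set of the core. We call a vertex \emph{pendant} if it lies in such a component but not in its core.

\begin{proposition}\label{freeenv}
The pair $U$ is an envelope pair.
\end{proposition}

\begin{proof}
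Let $0<r<1$ and $T=rU$. By Lemma \ref{free}(2), we may take the coextension of $T$ given by Proposition \ref{constrained}. By Lemma \ref{limits}(3), it suffices to show that $\nor{X_i|_{\hH_k}}\to0$ as $r\to1$, for all $i$ and $k$.

Consider the module maps $A_i=T_iD_i^{-1}X_i^*\colon L\to\hH$, and put $X_{ij}=X_iT_j+S_iX_j=X_{ji}$. Let $(i,j)$ be live in $\Gamma$ and let $\ell\in z_\Gamma L$. By \eqref{eq:star},
\[
X_{ij}^*\ell=(T_j^*D_iT_j+D_j)D_j^{-1}X_j^*S_i^*\ell=D_{ij}D_j^{-1}X_j^*S_i^*\ell .
\]
So \eqref{eq:star} has the two consequences
\begin{equation}\label{eq:two}
A_i\ell=T_iA_jS_i^*\ell,\qquad X_i^*\ell=D_iT_jD_{ij}^{-1}X_{ij}^*\ell .
\end{equation}
The second gives $A_i\ell=T_iT_jD_{ij}^{-1}X_{ij}^*\ell$. Therefore $A_i\ell=A_j\ell$ if $(j,i)$ is live as well.

\smallskip
\noindent\emph{Claim. If $\ell\in z_\Gamma L$ and $i$ is not pendant in $\Gamma$, then $[A_i\ell]_s\in w_sH$ for all $s$.}
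\smallskip

We use induction on $|s|$, simultaneously for all $\Gamma$, $i$ and $\ell$. Let $f=[A_i\ell]_s$ and $F=\supp s$, and assume that $f\neq0$. Then $i\in F$ by \eqref{eq:coord}. Also $f\in\ga_s(z_\Gamma)H$, so $F$ is a clique. If the component of $i$ is a tree, then Lemma \ref{graphs}(3) gives the conclusion.

Otherwise $i$ lies in a core, with vertex set $F_0$. Since $A_m\ell=A_i\ell$ for all $m\in F_0$, formula \eqref{eq:coord} shows that $F_0\subseteq F$. A clique with at least three vertices lies in the core, so $F=F_0$. Thus $\Gamma$ confines $F$, and $f\in\ga_s(g_F)H$. In view of \eqref{eq:wrec}, it remains to show that $f\in w_{s-\bfm}H$ for each $m\in F$.

By \eqref{eq:two} and \eqref{eq:coord}, for every graph $\Gamma'$ and \emph{every} $j\in F\setminus\{m\}$ we have
\begin{equation}\label{eq:piece}
\ga_{s-\bfm}(z_{\Gamma'})f=r\,[A_jz_{\Gamma'}S_m^*\ell]_{s-\bfm}.
\end{equation}
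As $S_m^*\ell\in\ga_m(z_\Gamma)L$, Lemma \ref{graphs}(2) shows that this vector is zero unless $\Gamma'\subseteq\Gamma$. For such a graph $\Gamma'$, some $j\in F\setminus\{m\}$ is not pendant in $\Gamma'$. To see this, take any vertex of $F\setminus\{m\}$. If it is pendant, then its $\Gamma'$-component contains a cycle. That cycle lies in $F_0=F$, and any of its vertices other than $m$ will do. By the inductive hypothesis for this $j$, the vector \eqref{eq:piece} belongs to $w_{s-\bfm}H$. Summing over $\Gamma'$ proves the Claim.

\smallskip
Let $i$ be a vertex that is not pendant in $\Gamma$, and let $\ell\in z_\Gamma L$. By the Claim, \eqref{eq:coord} and Lemma \ref{free}(1), the vector $D_i^{-1}X_i^*\ell$ lies in $\ker(1-U_i^*U_i)$. On this kernel $D_i$ is the scalar $1-r^2$, so $X_i^*\ell$ lies in it too. From $X_i^*X_i\leq D_i$ we get
\[
\nor{X_i^*\ell}^2\leq\nor{\ell}\,\nor{X_iX_i^*\ell}\leq\sqrt{1-r^2}\,\nor{\ell}\,\nor{X_i^*\ell}.
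\]
That is,
\begin{equation}\label{eq:core}
\nor{z_\Gamma X_i}\leq\sqrt{1-r^2}\qquad\text{if $i$ is not pendant in $\Gamma$.}
\end{equation}

Finally, let $i$ be pendant in $\Gamma$, and let $j$ be the next vertex on the way to the core. The norm of $D_iT_jD_{ij}^{-1}\colon\hH_{k-1}\to\hH_k$ is at most a constant $c_k$ independent of $r$. Indeed, $U_j$ maps $\ker(1-U_{\bi+\bj}^*U_{\bi+\bj})$ into $\ker(1-U_i^*U_i)$, so on the former kernel the norm is at most $(1-r^2)/(1-r^4)\leq 1$. On the complement of that kernel in $\hH_{k-1}$, the operators $D_{ij}^{-1}$ are uniformly bounded by Lemma \ref{free}(1). Since $(i,j)$ is live, \eqref{eq:two} gives
\[
z_\Gamma X_i=z_\Gamma(X_jT_i+S_jX_i)(D_iT_jD_{ij}^{-1})^* .
\]
Consequently,
\[
\nor{z_\Gamma X_i|_{\hH_k}}\leq c_k\big(\nor{z_\Gamma X_j|_{\hH_k}}+\nor{X_i|_{\hH_{k-1}}}\big).
\]
We now use induction on $k$ and, for fixed $k$, induction on the distance from $i$ to the core, starting from \eqref{eq:core}. There are finitely many graphs, so we obtain $\nor{X_i|_{\hH_k}}\to0$ for all $i$ and $k$.
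\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq3$ and let $\ga_1,\dots,\ga_n$ be commuting unital $*$-endomorphisms of a unital $\ca$-algebra $\C$. Then
\[
\cenv\big(\fA(\C,\ga,\mathrm{contr})_l\big)\simeq\csat(\C,\ga)
\]
by a $*$-isomorphism that fixes the generators. Equivalently, the \v{S}ilov ideal in $\cmax(\C,\ga)$ is the intersection of $\cmax(\C,\ga)$ with the weak$^*$-closed ideal of its bidual generated by the elements $(1-\bt_s^*\bt_s)w_s$, $s\in\bbZ_+^n$.
\end{theorem}

\begin{proof}
Theorem \ref{cover} gives a canonical $*$-epimorphism $\csat(\C,\ga)\to\cenv(\fA)$. Let $T$ be a saturated pair. By Proposition \ref{freeenv} and Lemma \ref{free}(3), the saturated graded pair $T\otimes v$ is an envelope pair. By \eqref{eq:shift}, so is $T$. Hence the epimorphism is injective. For the last statement, note that a pair is saturated exactly when the normal extension of its representation annihilates the listed elements.
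\end{proof}

\section{An overview}\label{overview}

We first spell out Theorem \ref{main} for commutative systems. Let $\C=\mathrm{C}(\Omega)$ and $\ga_s(f)=f\circ\varphi_s$. For $x\in\Omega$, let $\Gamma_x$ be the graph whose edges are the $ij$ with $x\in\varphi_i\varphi_j(\Omega)$. Put
\[
O_s=\{x\in\Omega:\ \Gamma_{\varphi_t(x)}\text{ confines }\supp t\text{ for all }0\neq t\leq s\}.
\]

\begin{corollary}\label{classical}
The sets $O_s$ are open, and the $\ca$-envelope of $\fA(\mathrm{C}(\Omega),\ga,\mathrm{contr})_l$ is the universal $\ca$-algebra of the left pairs that satisfy
\[
(1-T_s^*T_s)f=0,\qquad f\in\mathrm{C}_0(O_s),\ s\in\bbZ_+^n .
\]
\end{corollary}

\begin{proof}
The ideal $\J_F$ corresponds to the open set of those $x$ for which $\Gamma_x$ confines $F$. Hence $O_s$ is open, and $w_s$ is the support of $\mathrm{C}_0(O_s)$.
\end{proof}

The relations of degree one do not suffice, and neither do those of any bounded degree.

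\begin{example}
Let $\Omega=(\bbZ_+\cup\{\infty\})^3$ and $\varphi_s(x)=x+s$. The edges of $\Gamma_x$ join the distinct elements of $\supp x$. So, for $s\neq0$,
\[
O_s=\{0\}\cup\{x: x+s\text{ has a zero coordinate}\}.
\]
In the $\ca$-envelope every monomial is therefore isometric over the point $0$. Fix $m\geq1$, and put $\omega(x)=\frac12$ if $x\geq(m,m,m)$ and $\omega(x)=1$ otherwise. Let $\mathrm{C}(\Omega)$ act diagonally on $\ell^2(\bbZ_+^3)$, and define
\[
T_ie_x=\frac{\omega(x+\bi)}{\omega(x)}\,e_{x+\bi}.
\]
This left pair satisfies all the relations of Corollary \ref{classical} with $|s|<3m$. It violates the one with $s=(m,m,m)$.
\end{example}

Non-selfadjoint operator algebras with only one $\ca$-cover were constructed in \cite{HRS}. Among contractive semicrossed products this property is decided by the kernels.

\begin{corollary}
Let $n\geq3$. Then $\fA(\C,\ga,\mathrm{contr})_l$ has only one $\ca$-cover if and only if $\J_{\{i\}}\subseteq\ker\ga_i$ for every $i$. This holds whenever three of the endomorphisms are injective. For $n=3$ it holds if and only if the ideals $\ker\ga_s$, $s\neq0$, all coincide.
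\end{corollary}

\begin{proof}
If the inclusions hold, then $w_{\bi}=0$ for all $i$, so every left pair is saturated. If $c\in\J_{\{i\}}$ and $\ga_i(c)\neq0$, then $(1-\bt_i^*\bt_i)\ga_i(c)$ lies in the \v{S}ilov ideal. It is non-zero, as the pair $T=0$ on a faithful module shows.

Suppose that $\ga_1,\ga_2,\ga_3$ are injective. Walking round the triangle $1,2,3$ gives $\J_{\{i\}}=0$ for $i\leq3$. For $i>3$ the walk $i,1,2,3,1,2,3,\dots$ gives $\J_{\{i\}}\subseteq\ker\ga_1\ga_i=\ker\ga_i$.

For $n=3$ the condition says that $\ker\ga_j\ga_k\subseteq\ker\ga_i$ for all $i$ and all $j\neq k$. Equivalently, the three kernels are one ideal $I$, and $\ga_j^{-1}(I)=I$ for all $j$. This is the last assertion.
\end{proof}

\begin{remark}
Saturation is preserved when the $T_i$ are multiplied by unimodular scalars, so $\csat(\C,\ga)$ carries a gauge action of $\bbT^n$. By Takai duality \cite{Tak} it is a full corner of $(\csat(\C,\ga)\rtimes\bbT^n)\rtimes\bbZ^n$. In this formal sense the full corner statement of \cite{Kak} persists. Its concrete form, in which the generator is an isometry, does not persist, as the next section shows.
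\end{remark}

\section{Minimality}\label{minimality}

For one endomorphism, minimality of the system is equivalent to the absence of non-trivial Fourier-invariant ideals in the $\ca$-envelope \cite[Section 6]{Kak}. With three or more endomorphisms such ideals always exist.

\begin{theorem}
Let $n\geq3$. In $\cenv(\fA)$ the generators $\bt_1,\dots,\bt_n$ generate a proper non-zero gauge-invariant ideal, and each $\bt_i^*\bt_i$ has spectrum $[0,1]$. Moreover, $\cenv(\fA)$ is not exact.
\end{theorem}

\begin{proof}
The direct limit $\C_\infty$ of $\C$ along $\ga_1\cdots\ga_n$ is non-zero, and the $\ga_i$ induce commuting automorphisms of it. A representation of $\C_\infty\rtimes\bbZ^n$ thus provides a left pair $U$ of unitaries on a non-zero module $H$. Every $\ker\ga_s$ annihilates $H$. Hence so does $\J_{\{i\}}$, and so does $\ga_i(\J_{\{i\}})$, since $\ga_i(c)$ acts as $U_i^*cU_i$. Therefore $w_sH=0$ for $s\neq0$, and $T_i=U_i\otimes\theta_i$ is a saturated pair for any commuting contractions $\theta_1,\dots,\theta_n$. Taking the $\theta_i$ to be scalars in $[0,1]$ proves the first sentence.

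Let $u_2,u_3$ be the canonical generators of the full group $\ca$-algebra $\ca(\mathbb{F}_2)$, and let $e_{kl}$ be the $2\times2$ matrix units. Put $\theta_1=e_{21}\otimes1$, $\theta_i=e_{21}\otimes u_i$ for $i=2,3$, and $\theta_i=0$ for $i>3$. Then $T_1^*T_i=U_1^*U_i\otimes e_{11}\otimes u_i$ for $i=2,3$. These two elements generate a copy of $\ca(\mathbb{F}_2)$, as one sees by applying a character of $\ca(U_1,\dots,U_n)$ to the first factor. The algebra $\ca(\mathbb{F}_2)$ is not exact, and exactness passes to quotients and to subalgebras \cite{BO}.
\end{proof}

\begin{question}
Theorem \ref{main} identifies the $\ca$-envelope without listing its boundary representations. Can the irreducible saturated pairs that are boundary representations be described in terms of the dynamics, at least when $\C$ is commutative?
\end{question}

\begin{thebibliography}{99}

\bibitem{Agl} J. Agler, \emph{An abstract approach to model theory}, in: Surveys of some recent results in operator theory II, Pitman Res. Notes Math. Ser. 192, 1988, 1--23.

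\bibitem{And} T. And\^{o}, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) 24 (1963), 88--90.

\bibitem{Arv} W. B. Arveson, \emph{Subalgebras of $\ca$-algebras}, Acta Math. 123 (1969), 141--224.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$\ca$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{DFK} K. R. Davidson, A. H. Fuller and E. T. A. Kakariadis, \emph{Semicrossed products of operator algebras by semigroups}, Mem. Amer. Math. Soc. 247 (2017); arXiv:1404.1906.

\bibitem{DK} A. Dor-On and E. G. Katsoulis, \emph{Tensor algebras of product systems and their $\ca$-envelopes}, J. Funct. Anal. 278 (2020), 108416.

\bibitem{Dri} M. A. Dritschel, \emph{Realizations via preorderings with application to the Schur class}, arXiv:1503.01319.

\bibitem{DM} M. A. Dritschel and S. A. McCullough, \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory 53 (2005), 159--167.

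\bibitem{Ham} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. 15 (1979), 773--785.

\bibitem{Hum} A. Humeniuk, \emph{$\ca$-envelopes of semicrossed products by lattice ordered abelian semigroups}, J. Funct. Anal. 279 (2020); arXiv:2001.07294.

\bibitem{HRS} A. Humeniuk, C. Ramsey and M. Scherer, \emph{A $\ca$-cover lattice dichotomy}, arXiv:2601.05088.

\bibitem{Kak} E. T. A. Kakariadis, \emph{Semicrossed products of $\ca$-algebras and their $\ca$-envelopes}, arXiv:1102.2252.

\bibitem{LM} K.-S. Ling and P. S. Muhly, \emph{An automorphic form of Ando's theorem}, Integral Equations Operator Theory 12 (1989), 424--434.

\bibitem{Ope} D. Op\v{e}la, \emph{A generalization of And\^{o}'s theorem and Parrott's example}, Proc. Amer. Math. Soc. 134 (2006), 2703--2710.

\bibitem{Par} S. Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. 34 (1970), 481--490.

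\bibitem{RS} S. Richter and C. Sundberg, \emph{Joint extensions in families of contractive commuting operator tuples}, J. Funct. Anal. 258 (2010), 3319--3346.

\bibitem{Sar} D. Sarason, \emph{On spectral sets having connected complement}, Acta Sci. Math. (Szeged) 26 (1965), 289--299.

\bibitem{Seh} C. F. Sehnem, \emph{$\ca$-envelopes of tensor algebras of product systems}, J. Funct. Anal. 283 (2022), 109707.

\bibitem{Sol} B. Solel, \emph{Representations of product systems over semigroups and dilations of commuting CP maps}, J. Funct. Anal. 235 (2006), 593--618.

\bibitem{Tak} H. Takai, \emph{On a duality for crossed products of $\ca$-algebras}, J. Funct. Anal. 19 (1975), 25--39.

\bibitem{Tim} E. J. Timko, \emph{Some examples of extremal triples of commuting contractions}, arXiv:1610.06118.

\end{thebibliography}

\end{document}
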